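# Ricci flow preserving edge singularities: the sharp condition on the link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove short-time existence of a Ricci flow preserving a conical or edge singularity, assuming only that the Einstein operator of the link is positive on transverse traceless tensors. This removes the Laplace eigenvalue condition contained in the "tangential stability" of earlier work. We show that the remaining hypothesis is necessary, and that the standard DeTurck gauge fails for every newly covered link of nonconstant curvature.

## 1. Introduction

### Setting

Let $(F,g_F)$ be a closed connected manifold of dimension $f\ge1$ with $\mathrm{Ric}=(f-1)g_F$. The cone and the model edge
$$\mathcal C=(0,\infty)\times F,\quad g_{\mathcal C}=dr^2+r^2g_F,\qquad E=\mathcal C\times\mathbb R^b,\quad g_E=g_{\mathcal C}+dy^2$$
are Ricci-flat. The distance to the singular set is denoted by $\rho$, so $\rho=r$ on $E$. **The notation $u=O(\omega)$ always includes derivatives:**
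$$|\nabla^j\partial_t^lu|\le C_{jl}\,\rho^{-j-2l}\omega\qquad\text{for all }j,l\ge0 .$$

An *edge space with link $F$ and rate $\gamma\in(0,1)$* is a Riemannian manifold $(M,g_0)$ with compact metric completion $\overline M$ and the following property. Each point of $\Sigma=\overline M\setminus M$ has a neighbourhood homeomorphic to a neighbourhood of $0\in\overline E$, by a chart which sends the point to $0$ and is a diffeomorphism between the regular parts. In this chart,
$$C^{-1}g_E\le g_0\le Cg_E,\qquad \nabla^{g_E}g_0=O(r^{\gamma-1}).$$
The rate may always be decreased. This class contains the admissible Hölder-regular edge metrics of [V]. Their Ricci decay already forces the Einstein condition on $F$; compare [KMV].

An *edge Ricci flow of rate $\gamma$* is a smooth family of metrics $g$ and vector fields $X$ on $M\times[0,T]$ with
$$\partial_tg=-2\,\mathrm{Ric}(g)+L_Xg,\qquad g(0)=g_0, \tag{1}$$
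$$C^{-1}g_0\le g\le Cg_0,\qquad \nabla^{g_0}g=O(\rho^{\gamma-1}),\qquad X=O(\rho^{\gamma-1}). \tag{2}$$
Then $\partial_tg=O(\rho^{\gamma-2})$. Each $(M,g(t))$ is an edge space with link $F$, and its tangent cones along $\Sigma$ are isometric to $E$ (Lemma 1).

Equation (1) is the Ricci flow in moving coordinates. The Ricci–DeTurck flow is the case
$$X=W(g),\qquad W(g)^k=g^{ij}\big(\Gamma(g)^k_{ij}-\Gamma(g_0)^k_{ij}\big).$$
The bound on $X$ in (2) is of the same type as the bound on $W$ in [V].

Let $\kappa_1$ be the lowest eigenvalue of the Einstein operator $\nabla^*\nabla-2\mathring R$ on transverse traceless (TT) tensors of $F$, with $\kappa_1=+\infty$ if there are none. Let $\lambda_1$ be the first positive Laplace eigenvalue of $F$.

### Previously known results

Vertman [V] proved short-time existence of the Ricci–DeTurck flow on edge spaces under strict tangential stability. Kröncke and Vertman [KV] showed that for $f\ge3$ this condition means
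$$\kappa_1>0\quad\text{and}\quad\lambda_1>2(f+1). \tag{TS}$$
They also treated orbifold points.

The later work of Kröncke, Marxen and Vertman [KMV] on isolated singularities keeps these hypotheses. It shows that an initial Ricci bound persists. It also shows that positive scalar curvature persists under a stronger spectral condition, called strong tangential stability. In [V, KMV], the passage to a solution with $X=0$ is verified only for isolated singularities satisfying that stronger condition.

The flow of [MV] requires bounded curvature, which excludes non-flat cones. The flows of [GS, L] smooth the singularity out. To my knowledge, (TS) has been the best general hypothesis for non-flat cones.

### New results

**Theorem A (existence).** *Suppose $\kappa_1>0$. There is $\gamma_*=\gamma_*(F,b)>0$ such that every edge space with link $F$ and rate $\gamma<\gamma_*$ admits an edge Ricci flow of the same rate, on some interval $[0,T]$. It has the following properties.*

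1. *$|g(t)-g_0|\le Ct^{\gamma/2}$.*
2. *$X=W(g)+Y$, where $Y$ is supported in $\{\rho\le C\sqrt t\}$. If $F$ has constant curvature or satisfies (TS), then $Y=0$.*
3. *If $f\ge3$, then $\inf\mathrm{scal}(g(t))\ge\inf\mathrm{scal}(g_0)$.*

**Theorem B (sharpness).** *Let $N\ge1$ be arbitrary. In each case below there is an edge space with link $F$ and isolated singularities, near which $g_0=g_{\mathcal C}+O(r^N)$, with the stated property.*

1. *If $\kappa_1\le0$, no edge Ricci flow starts at $g_0$, for any rate and any $T>0$.*
2. *If $F$ has nonconstant curvature and $\lambda_1\le2(f+1)$, no edge Ricci flow with $X=W(g)$ starts at $g_0$.*

**Corollary.** *Every edge space with link $F$ admits an edge Ricci flow if and only if $\kappa_1>0$. The same holds with $X=W(g)$ if and only if $F$ has constant curvature or satisfies (TS).*

For example, the links $\mathbb{CP}^k$ and $\mathbb{HP}^k$ for $k\ge2$, $\mathbb{OP}^2$ and $\mathrm{Spin}(7)$ all fail (TS) [KV]. They have $\kappa_1>0$ [Ko, SW], so Theorem A applies to them.

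Under the old hypothesis we obtain a stronger conclusion, for edges of any dimension.

**Theorem C.** *Suppose $F$ satisfies (TS) and has nonconstant curvature. After decreasing $T$, the flow of Theorem A satisfies $|\mathrm{Ric}|\le Ct^{\gamma/2-1}$. Moreover, $-X$ generates diffeomorphisms $\phi_t$ of $M$, so $\phi_t^*g(t)$ solves $\partial_tg=-2\,\mathrm{Ric}(g)$ on all of $M\times[0,T]$.*

We do not address uniqueness. Theorem B concerns flows that preserve the link, and does not exclude flows that change it.

The starting point is an observation from the elliptic theory of Kröncke and Szabó [KS]: the indicial modes produced by eigenvalues $\lambda\le2(f+1)$ are Hessians, and hence Lie derivatives. We cancel them by an additional vector field $Y$, which we solve for together with the metric.

## 2. Preliminaries

### Norms

Fix $\alpha\in(0,1)$ and a small $c>0$. The balls $B(x,c\rho(x))$, rescaled to unit size, have uniformly bounded geometry. Put
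$$Q(x,t)=B(x,c\rho(x))\times\big([t-\rho(x)^2,t]\cap[0,T]\big),\qquad \|u\|_{k,\omega}=\sup_{(x,t)}\frac{\|u\|_{C^{k+\alpha}(Q(x,t))}}{\omega(x,t)} .$$
Here $C^{k+\alpha}$ is the parabolic Hölder norm, with derivatives and difference quotients scaled by $\rho(x)$. On $E$ we set $\ell=(r^2+t)^{1/2}$ and use the weights $r^s\ell^p$. We use standard local parabolic estimates [LSU] on these rescaled cylinders.

If $u(\cdot,0)=0$, elementary interpolation gives
$$\|u\|_{C^\alpha(Q)}\le C\min(1,\sqrt T/\rho)\,\|u\|_{C^{1+\alpha}(Q)}. \tag{3}$$

### Linearisation

Our Laplacians have the sign of $\Delta=\mathrm{tr}\,\nabla^2$. At a metric $\bar g$, let $\mathrm{Ric}'$ be the linearised Ricci tensor, and let $\beta(h)=(\mathrm{div}\,h-\frac12d\,\mathrm{tr}\,h)^\sharp$. The Lichnerowicz Laplacian is
$$\Delta_Lh=-2\,\mathrm{Ric}'(h)+L_{\beta(h)}\bar g. \tag{4}$$
The right side is a sum of contractions of $\nabla^2h$, with no undifferentiated term.

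Writing $\mathrm{Ric}(\bar g+h)$ in terms of the difference of the two connections gives
$$-2\,\mathrm{Ric}(\bar g+h)+L_X(\bar g+h)=-2\,\mathrm{Ric}(\bar g)-2\,\mathrm{Ric}'(h)+L_X\bar g+\mathcal Q(h,X). \tag{5}$$
The symbol $\mathcal Q(h,X)$ stands for a sum of terms
$$h*\nabla^2h,\qquad\nabla h*\nabla h,\qquad X*\nabla h,\qquad h*\nabla X,$$
whose coefficients are smooth functions of $h$ for $|h|\le\frac12$. For $\bar g=g_0$ we also have $W(g_0+h)=\beta(h)+h*\nabla h$. Comparing the connections of $g_0$ and $g_E$ in the same way shows that $\mathrm{Ric}(g_0)=O(\rho^{\gamma-2})$.

If $\bar g$ is Ricci-flat, then $\Delta_L=\Delta+2\mathring R$ commutes with trace and divergence, and
$$\mathrm{Ric}'(L_Z\bar g)=0,\qquad\Delta_LL_Z\bar g=L_{\Delta Z}\bar g,\qquad\beta(\mathrm{Ric}'(h))=0. \tag{6}$$

### Normal charts

The field $P=r\partial_r$ on $\mathcal C$ satisfies $\nabla P=\mathrm{Id}$ and $\mathrm{Rm}(P,\cdot,\cdot,\cdot)=0$.

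By parallel transport in $r$ and $y$, we regard a tensor on $E$ as a function of $(r,y)$ with values in sections over $F=\{r=1,y=0\}$. Let $D$ be the induced connection over $F$, and let $\langle\cdot,\cdot\rangle_F$ be the $L^2$ product there.

**Lemma 1.**

*(a) If $|\nabla h|\le Cr^{\gamma-1}$ near the singular point $(0,y_0)$, there is a parallel tensor $\hat h$ with $|h-\hat h|\le C'(r+|y-y_0|)^\gamma$.*

*(b) Every parallel Riemannian metric on $E$ is isometric to $g_E$, by a map commuting with dilations.*

*Proof.* (a) Integrate along a path that goes radially to radius $r+|y-y_0|$, then across in $y$, then radially inward. This gives a limit $\hat h$ and the estimate. Since $|Dh|\le Cr^\gamma$, we have $D\hat h=0$.

(b) After a linear change of $y$, the metric has the form $q+\sum_a(dy^a+\eta_a)^2$, with $q$ and $\eta_a$ parallel on $\mathcal C$. Since $\eta_a=d(\eta_a(P))$, a shear in $y$ removes the $\eta_a$.

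Write $q=g_{\mathcal C}(e^{2B}\cdot,\cdot)$ with $B$ parallel and symmetric. The field $BP$ is complete and $\nabla(BP)=B$. Hence $q_s=g_{\mathcal C}(e^{2sB}\cdot,\cdot)$ satisfies $\partial_sq_s=L_{BP}q_s$. So the time-one flow of $BP$ pulls $g_{\mathcal C}$ back to $q$. ∎

The map in (b) is bi-Lipschitz and preserves $\nabla$. Thus every point of $\Sigma$ has a *normal chart*, in which $|g_0-g_E|\le C(r+|y|)^\gamma$. Near the centre of a chart, $\rho$ is comparable to $r$, and the meaning of $O(\cdot)$ is the same for $g_0$ and $g_E$.

## 3. The nonpositive spectrum of the tangential operator

On symmetric 2-tensors over $E$,
$$\Delta_L=\partial_r^2+\frac fr\partial_r+\Delta_y-\frac{\square}{r^2},\qquad\square=D^*D-2\mathring R|_{r=1}.$$
The operator $\square$ is elliptic and self-adjoint on $F$. For an eigenvalue $\mu$, put
$$\nu=\sqrt{\mu+(f-1)^2/4}\quad(\mathrm{Re}\,\nu\ge0),\qquad\sigma=\nu-\frac{f-1}2 .$$
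If $\square e=\mu e$, then $\Delta_L(r^\sigma e)=0$. We say that $r^\sigma e$ has degree $\sigma$.

For a TT tensor $k$ on $F$, one has $\square(r^2k)=r^2(\nabla^*\nabla-2\mathring R_F)k$; see [KV, §3] or [KS]. Moreover, $\chi(r,y)\,r^2k$ is trace-free and divergence-free for every function $\chi$. Integration by parts therefore gives
$$\langle L_Zg_E,\,r^2k\rangle_F=0\quad\text{at every }(r,y),\text{ for every vector field }Z. \tag{7}$$

Define three finite-dimensional $\square$-invariant spaces.

- $\mathcal P$ consists of the parallel symmetric 2-tensors.
- $\mathcal T$ is spanned by the $r^2k$, where $k$ is a TT eigentensor with eigenvalue $\le0$.
- If $\mathcal C$ is not flat, $\mathcal G$ is spanned by the $r^{2-\xi}\nabla^2u$, where $u$ is a harmonic function on $\mathcal C$, homogeneous of degree $\xi\in(1,2]$. If $\mathcal C$ is flat, we put $\mathcal G=0$.

By (4) and (7), the fibrewise projection onto $\mathcal T$ commutes with $\Delta_L$ and with $\mathrm{Ric}'$.

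If $\mathcal C$ is not flat, then $f\ge4$, and $\lambda_1>f$ by the Lichnerowicz–Obata theorem. In that case $\mathcal G\ne0$ exactly when $\lambda_1\le2(f+1)$. The eigensections in $\mathcal G$ have $\sigma=\xi-2\in(-1,0]$.

**Lemma 2.** *The sum of the eigenspaces of $\square$ with $\mu\le0$ is the orthogonal sum $\mathcal P\oplus\mathcal G\oplus\mathcal T$.*

This can be extracted from [KS]. We give a direct proof.

*Proof.* A parallel symmetric tensor $q$ on $\mathcal C$ is the Hessian of $\frac12q(P,P)$. So (7) shows that $\mathcal T$ is orthogonal to both $\mathcal P$ and $\mathcal G$. If $\mathcal C$ is flat, then $\square=D^*D$ and the lemma follows.

Suppose $\mathcal C$ is not flat. By Gallot's theorem [Ga], a non-flat cone over a complete manifold has irreducible holonomy. So $\mathcal C$ has no nonzero parallel 1-form, and its parallel symmetric 2-tensors are multiples of $g_{\mathcal C}$. In particular $\mathcal P\perp\mathcal G$. On components containing a factor $dy^a$ we have $\square=D^*D$. It therefore suffices to consider tensors on $\mathcal C$.

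If a nonzero homogeneous function or 1-form of degree $\tau$ is harmonic, then $\tau(\tau+f-1)$ is an eigenvalue of $D^*D\ge0$. Hence:

$(*)$ If $\mathrm{Re}\,\tau>1-f$, then $\tau$ is real and $\tau\ge0$. Equality holds only for parallel sections.

Let $\psi=r^\sigma e$ with $\square e=\mu e$ and $\mu\le0$. Then $-\frac{f-1}2\le\mathrm{Re}\,\sigma\le0$, and $\mathrm{Re}\,\sigma-1>1-f$ because $f\ge4$. By $(*)$, $\mathrm{div}\,\psi=0$ and $\mathrm{tr}\,\psi$ is constant. After subtracting a multiple of $g_{\mathcal C}$ if $\sigma=0$, we may assume $\mathrm{tr}\,\psi=0$.

From $\nabla P=\mathrm{Id}$ and $\mathrm{Rm}(P,\cdot,\cdot,\cdot)=0$, the 1-form $\eta=\psi(P,\cdot)$ is harmonic and divergence-free, and the function $\eta(P)$ is harmonic.

Suppose $\eta\neq0$. Then $(*)$ gives $\sigma\in(-1,0]$. The function $u=\eta(P)/((\sigma+1)(\sigma+2))$ is harmonic of degree $\sigma+2$. Replacing $\psi$ by $\psi-\nabla^2u$, we may assume $\eta(P)=0$.

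The tensor $S=L_{\eta^\sharp}g_{\mathcal C}$ is divergence-free, and
$$S(P,\eta^\sharp)=(\sigma+1)|\eta|^2-|\eta|^2=\sigma|\eta|^2 .$$
Consequently
$$\tfrac12\int_{r<1}|S|^2=\sigma\int_F|\eta|^2\le0,$$
so $S=0$. Then $\psi(\eta^\sharp,\cdot)$ is divergence-free, so its flux $\int_F|\eta|^2$ vanishes. The tip contributes to neither integration, since $f+2\sigma+1>0$.

We have reduced to the case $\eta=0$. Then $\psi=r^{\sigma+2}k$ with $k$ a TT tensor on $F$, so the remaining eigensection lies in $\mathcal T$. ∎

Let $\gamma_*$ be the minimum of the following positive numbers: $1$, the values $\sigma$ belonging to positive eigenvalues of $\square$, and the values $1+\sigma$ belonging to eigensections in $\mathcal G$. From now on $0<\gamma<\gamma_*$.

## 4. The linear problem on the model

In this section $p\ge0$ and $T\in(0,\infty]$. Constants do not depend on $T$.

**Lemma 3.** *Let $\mathcal V$ be the closed span of a set of eigensections of $\square$, with $\square\ge\mu$ on $\mathcal V$. Suppose $s(s+f-1)<\mu$. For every $\mathcal V$-valued $\Theta$ with $\|\Theta\|_{0,r^{s-2}\ell^p}<\infty$, the problem*
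$$(\partial_t-\Delta_L)h=\Theta,\qquad h(0)=0$$
*has a $\mathcal V$-valued solution with $\|h\|_{k+2,r^s\ell^p}\le C_k\|\Theta\|_{k,r^{s-2}\ell^p}$ for all $k$. It is unique among $\mathcal V$-valued solutions satisfying $|h|\le Cr^s(1+\ell)^q$ for some $q$.*

*Proof.* Let $\mathcal M=\partial_t-\partial_r^2-\frac fr\partial_r-\Delta_y+\mu r^{-2}$. If $h$ is a $\mathcal V$-valued solution, the function $n=\|h\|_{L^2(F)}$ satisfies $\mathcal Mn\le\|\Theta\|_{L^2(F)}$ wherever $n>0$.

Let $B=r^s\Lambda^{q'}$ with $q'\ge0$, where $\Lambda$ is either $r^2+Kt$ or $1+r^2+|y|^2+Kt$. The terms of $\mathcal MB$ in which a spatial derivative falls on $\Lambda$ are bounded by $Cq'r^s\Lambda^{q'-1}$, with $C$ independent of $K$. On the other hand, $\partial_tB=Kq'r^s\Lambda^{q'-1}$. So for large $K$,
$$\mathcal MB\ge\big(\mu-s(s+f-1)\big)r^{-2}B.$$

Exhaust the half-space $\{(r,y):r>0\}$ by smooth relatively compact domains $\Omega$. Solve on $\Omega\times F$ with zero initial and boundary values. The solution is $\mathcal V$-valued, because the projection onto $\mathcal V$ commutes with this problem.

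Apply the maximum principle to $n/B$, with the first choice of $\Lambda$ and $q'=p/2$. This gives $n\le Cr^s\ell^p\|\Theta\|_{0,r^{s-2}\ell^p}$, uniformly in $\Omega$. Local parabolic estimates give a limit solution with the stated bounds.

For uniqueness, take $\Theta=0$. Use the second choice of $\Lambda$, a slightly smaller $s$, and a large $q'$. On bounded time intervals, $n/B\to0$ as $r\to0$ and at infinity. A positive maximum is impossible, so $n=0$. ∎

**Lemma 4.** *Let $a\ge1$, $0<\theta<1$, and let $G(r,y,t)$ satisfy $\|G\|_{0,r^{\theta-2}\ell^p}\le1$. There is a solution, depending linearly on $G$, of*
$$v_t=v_{rr}+\frac arv_r+\Delta_yv+G,\qquad v(0)=0,$$
*with $|\nabla v|\le Cr^{\theta-1}\ell^p$. Extend $v$ by zero to $t<0$. Then its oscillation on parabolic cylinders of size comparable to $r$ is at most $Cr^\theta\ell^p$.*

*Proof.* Let $\nu=(a-1)/2$. With respect to $s^a\,ds$, the operator $\partial_r^2+\frac ar\partial_r$ has the Bessel heat kernel
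$$H_\tau(r,s)=(2\tau)^{-1-\nu}e^{-(r-s)^2/4\tau}\,j\Big(\frac{rs}{2\tau}\Big),\qquad j(z)=z^{-\nu}e^{-z}I_\nu(z).$$
The standard asymptotics of $I_\nu$ give $|j|+(1+z)|j'|\le C(1+z)^{-a/2}$. We also have
$$\frac s{1+rs}\le1+|r-s|,\qquad 1+rs\ge c\,\frac{(1+r)^2}{(1+|r-s|)^2}.$$
Using these at $\tau=1$ and then scaling, we get
$$H_\tau+\sqrt\tau\,|\partial_rH_\tau|\le C\tau^{-1/2}(r+\sqrt\tau)^{-a}e^{-(r-s)^2/5\tau}.$$

Let $\mathbf H_\tau$ be the operator whose kernel is $H_\tau$ times the Euclidean heat kernel in $y$. For $\tau\le t$ we have $\ell(s,t-\tau)\le\ell(r,t)(1+|r-s|/\sqrt\tau)$. Since $a+\theta-2>-1$, integration gives
$$|\mathbf H_\tau G(t-\tau)|+\sqrt\tau\,|\nabla\mathbf H_\tau G(t-\tau)|\le C(r+\sqrt\tau)^{\theta-2}\ell^p .$$
So Duhamel's integral $v=\int_0^t\mathbf H_\tau G(t-\tau)\,d\tau$ converges. It solves the equation distributionally in $r>0$, hence classically, and
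$$|\nabla v|\le C\ell^p\int_0^\infty\tau^{-1/2}(r+\sqrt\tau)^{\theta-2}d\tau=C'r^{\theta-1}\ell^p.$$

To bound the oscillation in time, average $v$ against a spatial bump function of unit mass at scale $r$. By the equation and one integration by parts, the time derivative of this average is at most $Cr^{\theta-2}\ell^p$ in absolute value. ∎

The next result is the key step.

**Proposition 5.** *There is a linear map $\Theta\mapsto(h,Y)$, defined on tensors fibrewise orthogonal to $\mathcal T$ with $\|\Theta\|_{0,r^{\gamma-2}\ell^p}<\infty$, such that*
$$\partial_th-\Delta_Lh-L_Yg_E=\Theta,\qquad h(0)=0,\qquad h\perp\mathcal T,$$
*and, for all $k\geq 0$,*
$$\|\nabla h\|_{k+1,r^{\gamma-1}\ell^p}+\|\partial_th\|_{k,r^{\gamma-2}\ell^p}\le C_k\|\Theta\|_{k,r^{\gamma-2}\ell^p},$$
$$\|Y\|_{k,r^{\gamma-1}\ell^p}\le C_k\|\Theta\|_{0,r^{\gamma-2}\ell^p}.$$
*The field $Y$ vanishes where $r^2\ge t$. If $\Theta\perp\mathcal G$, then $Y=0$ and $h\perp\mathcal G$.*

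*Proof.* Decompose $\Theta$ using Lemma 2. For the part in the positive spectral subspace, apply Lemma 3 with $s=\gamma$ and take $Y=0$.

The rest is a finite sum of terms $G(r,y,t)\,\psi$, where $\psi=r^\sigma e$ and $e$ is an eigensection in $\mathcal P$ or $\mathcal G$. Put
$$a=f+2\sigma\ge1,\qquad\theta=\gamma-\sigma\in(0,1).$$
Lemma 4 gives $v$ with $(\partial_t-\Delta_L)(v\psi)=G\psi$. On each cylinder, apply Schauder estimates to $v$ minus one of its values, choosing the value $0$ if the cylinder is near $t=0$. This bounds the difference in $C^{k+2+\alpha}$ by $Cr^\theta\ell^p\|G\|_{k,r^{\theta-2}\ell^p}$.

*Case $e\in\mathcal P$.* Take $h=v\psi$ and $Y=0$. Since $\nabla h=dv\otimes\psi$ and $\theta=\gamma$, the estimates follow.

*Case $e\in\mathcal G$.* Now $v\psi$ may be unbounded. However, $\psi=\nabla^2u=L_Vg_E$ with $V=\frac12\nabla u$. The field $V$ has degree $\sigma+1$ and satisfies $\Delta V=0$.

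Fix $\zeta\in C_c^\infty\big((1,2)\times B_1\times(1,2)\big)$ of integral one, and smooth $v$ at scale $r$:
$$\tilde v(r,y,t)=\int\zeta(s,w,\tau)\,v(rs,\,y+rw,\,t-r^2\tau)\,ds\,dw\,d\tau .$$
Then $\tilde v=0$ for $t\le r^2$. This smoothing preserves constants, and after a change of variables all derivatives fall on its kernel. The oscillation bound therefore gives
$$d\tilde v=O(r^{\theta-1}\ell^p),\qquad\partial_t\tilde v=O(r^{\theta-2}\ell^p),$$
with constants controlled by $\|G\|_{0,r^{\theta-2}\ell^p}$. Together with the Schauder estimate above, it also gives
$$\|v-\tilde v\|_{k+2,r^\theta\ell^p}\le C_k\|G\|_{k,r^{\theta-2}\ell^p}.$$

Define
$$h=v\psi-L_{\tilde vV}g_E=(v-\tilde v)\psi-d\tilde v\otimes V^\flat-V^\flat\otimes d\tilde v,$$
$$Y=-(\partial_t-\Delta)(\tilde vV)=-(\partial_t\tilde v-\Delta\tilde v)V+2\nabla_{\nabla\tilde v}V.$$
The equation follows from (6), and $h\perp\mathcal T$ follows from (7). Since $\theta+\sigma=\gamma$, the right-hand expressions give the estimates. ∎

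## 5. Proof of Theorem A

Here $\mathcal T=0$ and $T$ is small. On $M$ or on $E$, let $\mathcal F_T$ be the space of symmetric 2-tensors with norm $\|\Theta\|_{0,\rho^{\gamma-2}}$. Let $\mathcal H_T$ be the space of pairs $(h,Y)$ vanishing at $t=0$, with norm
$$\|(h,Y)\|=\|\nabla h\|_{1,\rho^{\gamma-1}}+\|\partial_th\|_{0,\rho^{\gamma-2}}+\|Y\|_{1,\rho^{\gamma-1}}.$$

**Step 1: smallness.** We claim that
$$\|h\|_{0,1}+\|\nabla h\|_{0,\rho^{-1}}+\|Y\|_{0,\rho^{-1}}\le CT^{\gamma/2}\|(h,Y)\|. \tag{8}$$
For $\nabla h$ and $Y$, use (3) and $\rho^\gamma\min(1,\sqrt T/\rho)\le T^{\gamma/2}$.

For $h$, integrate in time where $\rho\ge\sqrt t$, and then radially inward. This gives
$$|h(t)|\le Ct^{\gamma/2}\|(h,Y)\|. \tag{9}$$
The Hölder seminorms of $h$ are controlled by the bounds on $\nabla h$ and $\partial_th$. This proves (8).

In a chart, $\nabla^{g_0}-\nabla^{g_E}=O(r^{\gamma-1})$. It follows from (8) that multiplication by a cutoff $\chi$ with $d\chi=O(1)$ transfers pairs boundedly from $\mathcal H_T(E)$ to $\mathcal H_T(M)$.

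**Step 2: a right inverse.** Put $\mathcal A_{\bar g}(h,Y)=\partial_th-\Delta_L^{\bar g}h-L_Y\bar g$. By (4), $\mathcal A_{g_0}:\mathcal H_T\to\mathcal F_T$ is bounded. We construct a right inverse $\mathcal R$ with norm bounded independently of small $T$.

In a normal chart, set $g_\delta=g_E+\chi_\delta(g_0-g_E)$, where $\chi_\delta(r,y)$ is a standard cutoff to the ball of radius $\delta$. Uniformly in $\delta$,
$$g_\delta-g_E=O(\delta^\gamma),\qquad\Gamma:=\nabla^{g_\delta}-\nabla^{g_E}=O(r^{\gamma-1}).$$
By (4), the difference $(\mathcal A_{g_\delta}-\mathcal A_{g_E})(h,Y)$ consists of terms
$$O(\delta^\gamma)*\nabla^2h,\quad O(\delta^\gamma)*\nabla Y,\quad\Gamma*\nabla h,\quad\Gamma*Y,\quad(\nabla\Gamma+\Gamma*\Gamma)*h.$$
By (8), its operator norm is at most $C(\delta^\gamma+T^{\gamma/2})$. For small $\delta$ and $T$, Proposition 5 with $p=0$ and a Neumann series give a bounded right inverse of $\mathcal A_{g_\delta}$.

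Cover $\Sigma$ by finitely many sets $U_i$, $i\ge1$, on which $g_0$ equals such a $g_\delta$. Call the corresponding right inverses $\mathcal R_i$. Complete the cover by a set $U_0\Subset M$. For $U_0$, ordinary Schauder theory on a closed manifold containing it gives a right inverse $\mathcal R_0$ with $Y=0$.

Choose a subordinate partition of unity $\chi_i$, and cutoffs $\tilde\chi_i$ supported in $U_i$ and equal to $1$ on $\mathrm{supp}\,\chi_i$. Building them from functions of $r^2+|y|^2$, we may assume their differentials are $O(1)$. With $(h_i,Y_i)=\mathcal R_i(\chi_i\Theta)$,
$$\mathcal A_{g_0}\sum_i\tilde\chi_i(h_i,Y_i)-\Theta=\sum_i\big(\nabla\tilde\chi_i*\nabla h_i+\nabla^2\tilde\chi_i*h_i+\nabla\tilde\chi_i*Y_i\big).$$
By (8), the right side has norm at most $CT^{\gamma/2}\|\Theta\|$. A second Neumann series gives $\mathcal R$.

The $Y$-component of $\mathcal R\Theta$ is a finite sum of cut-off fields from Proposition 5. It is therefore smooth, is $O(\rho^{\gamma-1})$, and is supported in $\{\rho\le C\sqrt t\}$. It vanishes if $\mathcal G=0$.

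**Step 3: the fixed point.** Put $g=g_0+h$ and $X=W(g)+Y$. By (4) and (5), equation (1) becomes
$$\mathcal A_{g_0}(h,Y)=-2\,\mathrm{Ric}(g_0)+\mathcal Q(h,Y).$$
Every term of $\mathcal Q$ contains a factor estimated by (8). On any fixed ball of $\mathcal H_T$, and for small $T$, we thus have $|h|\le\frac12$, and $\mathcal Q$ maps into $\mathcal F_T$ with Lipschitz constant at most $CT^{\gamma/2}$. Also $\mathcal Q(0,0)=0$.

Hence
$$\Theta\longmapsto-2\,\mathrm{Ric}(g_0)+\mathcal Q(\mathcal R\Theta)$$
is a contraction of the ball of radius $2\|\mathrm{Ric}(g_0)\|+1$ in $\mathcal F_T$, for small $T$. Its fixed point gives a solution $(h,Y)=\mathcal R\Theta$. Property 1 follows from (9), and property 2 from Step 2.

**Step 4: higher derivatives.** Regard $Y$ as given. On each rescaled cylinder, (1) is a strictly parabolic quasilinear system for $g$, with uniformly smooth structure and initial data. Schauder bootstrapping gives $g=O(1)$.

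Now take a cylinder centred at $(r_0,y_0,t_0)$. Let $\hat g$ be the parallel metric that Lemma 1(a) associates with $g(t_0)$ at $y_0$. Then $|g-\hat g|\le Cr_0^\gamma$ on the cylinder.

The metric $\hat g$ has the same connection as $g_E$. So $\mathrm{Ric}(\hat g)=0$ and $W(\hat g)=O(r^{\gamma-1})$. Thus $\hat g$ solves the same system as $g$, up to an error $O(r^{\gamma-2})$.

After rescaling, $g-\hat g$ therefore solves a linear parabolic system with uniformly smooth coefficients. Its source has size $r_0^\gamma$ in every $C^k$ norm. So do its initial values, if the cylinder meets $t=0$. Linear estimates give $g-\hat g=O(r_0^\gamma)$ on a smaller cylinder. This proves (2).

**Step 5: scalar curvature.** Let $f\ge3$ and $s\in(2-\gamma,2)$. On $E$,
$$\Delta r^{-s}=-s(f-1-s)\,r^{-s-2}<0.$$
So in small normal charts, and for small $T$, we have $(\Delta_g+X)r^{-s}\le-cr^{-s-2}$.

Patch these functions with a partition of unity as in Step 2. This gives $\Xi\ge0$, comparable to $\rho^{-s}$ near $\Sigma$. The patching errors are $O(\rho^{-s-1})$, so $(\Delta_g+X)\Xi\le C$ on $M$.

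We have $(\partial_t-\Delta_g-X)\,\mathrm{scal}=2|\mathrm{Ric}|^2$ and $\mathrm{scal}=O(\rho^{\gamma-2})$. Hence $\mathrm{scal}+\varepsilon(\Xi+(C+1)t)$ is a strict supersolution which tends to $+\infty$ at $\Sigma$. Its minimum is attained at $t=0$. Letting $\varepsilon\to0$ proves property 3. ∎

## 6. Proof of Theorem B

Here $b=0$ and $\mathcal C$ is not flat; in case 1 this follows from Lemma 2. In particular $f\ge4$.

A hypothetical solution may have a very small rate, and its quadratic terms could then dominate an obstruction of order $r^N$. We first remove those terms by changes of gauge.

### A scalar lemma

**Lemma 6.** *Let $\mu\le0$, $p\ge0$, and $L=\partial_r^2+\frac fr\partial_r-\mu r^{-2}$. Let $w$ be smooth on $(0,\infty)\times[0,\infty)$, with $w(\cdot,0)=0$.*

*(a) If $|w|\le Cr^\gamma$ and $(\partial_t-L)w=O(r^{\gamma-2}\ell^p)$, then $w=O(r^\gamma\ell^p)$.*

*(b) If $w=O(r^\gamma\ell^p)$ and $(\partial_t-L)w=c\,r^{N-2}$ for a constant $c$, then $c=0$.*

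*Proof.* For $\lambda>0$, let $\varphi_\lambda=r^{-(f-1)/2}K_\nu(\lambda r)$, where $\nu=\nu(\mu)$ may be imaginary. Then $L\varphi_\lambda=\lambda^2\varphi_\lambda$, and $\varphi_\lambda$ decays exponentially at infinity.

Since $\mu\le0$, we have $|\varphi_\lambda|+r|\varphi_\lambda'|\le Cr^{1-f}$ near $0$. Suppose $w$ is $O(r^\gamma)$ near $0$ and has polynomial growth. Then integration by parts produces no boundary terms, and $I_\lambda(t)=\int_0^\infty w\varphi_\lambda r^f\,dr$ satisfies
$$I_\lambda'=\lambda^2I_\lambda+\int_0^\infty\big((\partial_t-L)w\big)\varphi_\lambda r^f\,dr. \tag{10}$$

(b) Put $s=N+\frac{f-1}2$. The Mellin transform of $K_\nu$ [DLMF] gives
$$c_1:=\int_0^\infty r^{N-2}\varphi_1r^f\,dr=2^{s-2}\,\Gamma\Big(\frac{s-\nu}2\Big)\Gamma\Big(\frac{s+\nu}2\Big)\ne0.$$
By (10), $I_1=cc_1(e^t-1)$. But $I_1$ grows at most polynomially, so $c=0$.

(a) For $\varepsilon>0$, let $A_\varepsilon=\sup|w|\,r^{-\gamma}(\ell+\varepsilon)^{-p}$, which is finite. By local estimates, it suffices to bound $A_\varepsilon$ as $\varepsilon\to0$.

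Suppose $A_{\varepsilon_i}\to\infty$. Choose $(r_i,t_i)$ where at least half of the supremum is attained. Extend $w$ by zero to $t<0$, and put
$$w_i(r,t)=\frac{w(r_ir,\,t_i+r_i^2t)}{A_{\varepsilon_i}\,r_i^\gamma\,(\ell(r_i,t_i)+\varepsilon_i)^p}.$$
Then $|w_i(1,0)|\ge\frac12$ and $|w_i|\le r^\gamma(1+r+|t|^{1/2})^p$. Moreover $(\partial_t-L)w_i\to0$ in $L^\infty_{\rm loc}$. A subsequence converges locally uniformly to a nonzero solution $w_\infty$ of $(\partial_t-L)w_\infty=0$ on $(0,\infty)\times\mathbb R$, with the same bound.

For $w_\infty$, equation (10) gives $I_\lambda(t)=I_\lambda(0)e^{\lambda^2t}$. Polynomial growth forces $I_\lambda\equiv0$ for all $\lambda>0$. Insert the formula [DLMF]
$$K_\nu(\lambda r)=\tfrac12\Big(\frac r{2\lambda}\Big)^\nu\int_0^\infty e^{-\lambda^2\tau-r^2/4\tau}\,\tau^{-\nu-1}d\tau .$$
Uniqueness of the Laplace transform, applied first in $\lambda^2$ and then in $1/4\tau$, gives $w_\infty=0$. This is a contradiction. ∎

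### The initial data

We choose a tensor $h_0$ of degree $N$ and an eigensection $e\perp\mathcal P$ with eigenvalue $\mu\le0$, such that
$$\langle-2\,\mathrm{Ric}'(h_0),e\rangle_F=c\,r^{N-2},\qquad c\ne0. \tag{11}$$

*Case 1.* Take an eigensection $e\in\mathcal T$ and put $h_0=r^Ne$. Then
$$-2\,\mathrm{Ric}'(h_0)=\Delta_Lh_0=\big(N(N+f-1)-\mu\big)r^{N-2}e,$$
which gives (11).

*Case 2.* Let $\varphi$ be a $\lambda_1$-eigenfunction, and let $u=r^\xi\varphi$ be harmonic, so that $1<\xi\le2$. Put $e=r^{2-\xi}\nabla^2u\in\mathcal G$, $U=r^N\varphi$ and $h_0=Ug_{\mathcal C}$. Then
$$-2\,\mathrm{Ric}'(h_0)=(f-1)\nabla^2U+(\Delta U)g_{\mathcal C}.$$
The tensor $\nabla^2u$ is trace-free and divergence-free, and
$$\int_{r<1}\langle\nabla^2U,\nabla^2u\rangle=\int_F\nabla^2u(\partial_r,\nabla U)=(\xi-1)(\xi N+\lambda_1)\int_F\varphi^2>0.$$
This gives (11).

Let $g_0$ be a metric on $(0,1)\times F$ which equals $g_{\mathcal C}+h_0$ near one end and is exactly conical near the other. Suppose a flow of the kind excluded in Theorem B exists. We may assume that its rate satisfies $\gamma<\gamma_*$. We work near the first tip, on a set $\{\ell<\delta\}$ which we shrink as needed. All linear operators refer to $g_{\mathcal C}$.

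### Improving the order

Put $h=g-g_0$ and $\omega_m=r^\gamma\ell^{m-\gamma}$. Say that a pair $(h,X)$ with $h(0)=0$ has *order $m$* if
$$\nabla h=O(r^{-1}\omega_m),\qquad X=O(r^{-1}\omega_m),\qquad\partial_th=O(r^{-2}\omega_m).$$
The given solution has order $\gamma$.

Suppose a solution has order $m\le N$. As in (9), $h=O(\ell^m)$. By Lemma 1(a) and radial integration, every component of $h$ along an eigensection orthogonal to $\mathcal P$ is $O(\omega_m)$. By (5),
$$\partial_th+2\,\mathrm{Ric}'(h)-L_Xg_{\mathcal C}=-2\,\mathrm{Ric}'(h_0)+O(r^{-2}\omega_{2m}). \tag{12}$$
In case 2 we have $X=\beta(h)+O(r^{-1}\omega_{2m})$, so that
$$(\partial_t-\Delta_L)h=-2\,\mathrm{Ric}'(h_0)+O(r^{-2}\omega_{2m}). \tag{13}$$

**Claim.** *If there is a local solution of order $m<N$, there is one of order $m'=\min(2m,N)$ with the same initial metric. In case 2 it is the same solution.*

Multiply $h$ and $X$ by a cutoff function of $\ell$, so that they are defined on $\mathcal C\times[0,\infty)$. The left side of (12), respectively (13), is then a tensor $\Theta=O(r^{-2}\omega_{m'})$ globally. Below, Lemma 6(a) and Proposition 5 are used with $p=m'-\gamma$.

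*Proof in case 2.* By Lemma 6(a), the part of $h$ in $\mathcal G\oplus\mathcal T$ is $O(\omega_{m'})$.

By Lemma 2, $\square\ge2-f$ on $\mathcal T^\perp$. The exponent $s=\gamma-2$ lies in $(2-f,-1)$, so $s(s+f-1)<2-f$. Therefore:

$(**)$ The uniqueness statement of Lemma 3 holds on $\mathcal T^\perp$ with $s=\gamma-2$.

So the remaining part of $h$ equals the solution given by Proposition 5, for which $Y=0$. Hence $(h,W(g))$ has order $m'$.

*Proof in case 1.* By (7) and Lemma 6(a), the projection $h_{\mathcal T}$ of $h$ onto $\mathcal T$ is $O(\omega_{m'})$. Apply Proposition 5 to the part of $\Theta$ orthogonal to $\mathcal T$, obtaining $(h_1,Y_1)$. Put $X_1=Y_1+\beta(h_1)$. Then $(h_1,X_1)$ has order $m'$.

The remainder $h_2=h-h_{\mathcal T}-h_1$, $X_2=X-X_1$ has order $m$ near $\ell=0$, and it satisfies
$$\partial_th_2=-2\,\mathrm{Ric}'(h_2)+L_{X_2}g_{\mathcal C},\qquad h_2(0)=0,\qquad h_2\perp\mathcal T.$$
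By (4) and (6), $\mathrm{Ric}'(h_2)$ solves the Lichnerowicz heat equation with zero initial data. It is orthogonal to $\mathcal T$, and it is bounded by $Cr^{\gamma-2}(1+\ell)^q$ for some $q$. By $(**)$ it vanishes. Thus
$$h_2=L_Zg_{\mathcal C},\qquad Z=\int_0^tX_2\,dt'.$$

Next we show that $Z=O(r\ell^m)$. Where $r\ge\sqrt t$, this follows from the definition of $Z$. Let $\Gamma'$ denote the linearised Levi-Civita connection, and use the standard identity
$$\Gamma'(h_2)=L_Z\nabla=\nabla^2Z+\mathrm{Rm}(Z,\cdot)\cdot\,. \tag{14}$$
The curvature term vanishes when the first derivative is taken in the direction $\partial_r$. So $|\nabla_{\partial_r}\nabla Z|\le Cr^{-1}\omega_m$. Integrating inward from $r=\sqrt t$ gives $|\nabla Z|\le C\ell^m$.

Since $D$ has no kernel on vector fields, the Poincaré inequality on $F$ gives $|Z|\le Cr\ell^m$. The bounds on higher derivatives follow from (14) and $\partial_tZ=X_2$.

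For fixed $t$, let $\Phi^s$, $0\le s\le1$, be the flow of $-Z(\cdot,t)$, and put $\Phi=\Phi^1$. These maps exist for small $\ell$, and they are uniformly smooth on rescaled cylinders. If $A=O(\omega)$ for one of our weights, then
$$(\Phi^s)^*A-A=-\int_0^s(\Phi^{s'})^*L_ZA\,ds'=O(\ell^m\omega). \tag{15}$$

The pair
$$\tilde g=\Phi^*g,\qquad\tilde X=\Phi^*X+(d\Phi)^{-1}\partial_t\Phi=\Phi^*X-\int_0^1(\Phi^s)^*X_2\,ds$$
solves (1), and $\tilde g(0)=g_0$. By (15),
$$\tilde X=X_1+O(r^{-1}\omega_{2m})=O(r^{-1}\omega_{m'}).$$

Write $\Gamma[g]=\nabla^g-\nabla$. Then $\Gamma[g]=\Gamma'(h_0+h)+O(r^{-1}\omega_{2m})$. By (14) and (15),
$$\Gamma[\tilde g]=\Phi^*\Gamma[g]-\int_0^1(\Phi^s)^*\Gamma'(h_2)\,ds=\Gamma'(h_0+h_{\mathcal T}+h_1)+O(r^{-1}\omega_{2m})=O(r^{-1}\omega_{m'}).$$
This bounds $\nabla\tilde g$ and $\mathrm{Ric}(\tilde g)$, and then (1) bounds $\partial_t\tilde g$. So the new solution has order $m'$. The Claim is proved.

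### The contradiction

After finitely many steps we have a solution of order $N$. Put $w=\langle h,e\rangle_F$, so that $w=O(\omega_N)$. In case 1 use (12) and (7), and in case 2 use (13). Together with (11), these give
$$(\partial_t-L)w=c\,r^{N-2}+O(r^{-2}\omega_{2N}),\qquad w(\cdot,0)=0.$$
As $\varepsilon\to0$, a subsequence of $\varepsilon^{-N}w(\varepsilon r,\varepsilon^2t)$ converges smoothly on compact subsets of $(0,\infty)\times[0,\infty)$. The limit is $O(\omega_N)$, vanishes at $t=0$, and solves $(\partial_t-L)w_\infty=c\,r^{N-2}$. Since $c\ne0$, this contradicts Lemma 6(b). ∎

The Corollary follows from Theorems A and B.

## 7. Proof of Theorem C

Now $\mathcal G=\mathcal T=0$, so $\square\ge0$ and $Y=0$. Also $f\ge4$. Put $\mathcal L=\partial_t-\Delta_L^{g(t)}-L_X$. The Ricci tensor satisfies $\mathcal L\,\mathrm{Ric}=0$ and $\mathrm{Ric}=O(\rho^{\gamma-2})$.

**The Ricci bound.** By (4) and (8), the operator $\mathcal L-(\partial_t-\Delta_L^{g_0})$ has norm at most $CT^{\gamma/2}$ from $\{(k,0)\in\mathcal H_T\}$ to $\mathcal F_T$. So for small $T$, Step 2 of Section 5 and a Neumann series give $(k,0)\in\mathcal H_T$ with $\mathcal Lk=\mathrm{Ric}$. By (9), $|k|\le Ct^{\gamma/2}$.

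Put $u=t\,\mathrm{Ric}-k$ and $s=\gamma-2$. Then $\mathcal Lu=0$, $u(0)=0$ and $\|u\|_{2,\rho^s}<\infty$. We show that $u=0$.

Since $s(s+f-1)<0$, Lemma 3 applies to all tensors, with $\mu=0$. Its existence and uniqueness statements together give the model estimate
$$\|v\|_{2,r^s}\le C\|(\partial_t-\Delta_L)v\|_{0,r^{s-2}},$$
valid whenever $v(0)=0$ and the left side is finite.

In a normal chart of radius $\delta$, the operator $\mathcal L$ differs from the model operator by at most $C(\delta^\gamma+T^{\gamma/2})$ in these norms. Choose a partition of unity $\chi_i$ subordinate to sufficiently small charts, and use ordinary Schauder estimates away from $\Sigma$. Then
$$\|u\|_{2,\rho^s}\le C\sum_i\big\|[\mathcal L,\chi_i]u\big\|_{0,\rho^{s-2}}\le C\sqrt T\,\|u\|_{2,\rho^s}.$$
The last inequality follows from (3), because $[\mathcal L,\chi_i]u=O(1)*\nabla u+O(\rho^{-1})*u$.

For small $T$ we conclude that $u=0$. Hence $|\mathrm{Ric}|\le Ct^{\gamma/2-1}$. Using interior estimates where $\rho^2\le t/4$, and $\mathrm{Ric}=O(\rho^{\gamma-2})$ elsewhere, we obtain
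$$|\nabla^j\mathrm{Ric}|\le C_j\,t^{\gamma/2-1}\rho^{-j}. \tag{16}$$

**Integrating $X$.** Ricci-flat metrics are real analytic [DK], and $\mathcal C$ is not flat. By compactness of $F$, there is $J$ such that the tensors $\nabla^j\mathrm{Rm}(g_{\mathcal C})$, $0\le j\le J$, have no common zero. Put $K=(J+2)!$ and
$$\Lambda=1+\sum_{j=0}^J|\nabla^j\mathrm{Rm}(g(t))|^{2K/(j+2)}.$$
All the exponents are even integers. By (2), the curvature derivatives of $g(t)$ differ from those of $g_E$ by $O(r^{\gamma-2-j})$. So $\Lambda$ is comparable to $\rho^{-2K}$ on $M\times[0,T]$.

The variation formulas for the connection and the curvature give
$$(\partial_t-L_X)\nabla^j\mathrm{Rm}=\nabla^{j+2}\mathrm{Ric}*1+\sum_{i=0}^j\nabla^i\mathrm{Ric}*\nabla^{j-i}\mathrm{Rm}.$$
With (16), this yields $|(\partial_t-X)\Lambda|\le Ct^{\gamma/2-1}\Lambda$.

The factor $t^{\gamma/2-1}$ is integrable. So $\rho$ changes by at most a bounded factor along any integral curve of $-X$, forward or backward in time. No such curve reaches $\Sigma$. Therefore $-X$ generates diffeomorphisms $\phi_t$ of $M$ for $0\le t\le T$, and
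$$\partial_t(\phi_t^*g)=\phi_t^*(\partial_tg-L_Xg)=-2\,\mathrm{Ric}(\phi_t^*g).\qquad∎$$
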